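\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\cc}{{\mathbf c}}
\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\CP}{{\mathbf{CP}}^{1}}

\begin{document}

\title[GEOGRAPHY OF SPIN SYMPLECTIC $4$-MANIFOLDS]
{A SHORT PROOF OF THE GEOGRAPHY THEOREM FOR SPIN SYMPLECTIC $4$-MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J. Park's theorem that all but finitely many allowed lattice points with $0\leq\cc\leq 8.76\chi$ are realized by infinitely many simply connected spin non-complex symplectic $4$-manifolds. The main ingredient is a cyclic cover of a blown-up Kummer surface, branched along a smooth curve. The same proof covers the region $0\leq\cc\leq 9\chi-O(\chi^{3/5})$.
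\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

By Freedman's theorem, a closed simply connected smooth spin $4$-manifold $X$ is determined up to homeomorphism by its Euler characteristic $e$ and its signature $\sigma$. In geography one uses instead the numbers
\begin{itemize}
\item $\chi(X)=(\sigma+e)/4$, an integer when $X$ is symplectic, and
\item $\cc(X)=3\sigma+2e$, equal to $c_1^2(X)$ when $X$ is symplectic.
\end{itemize}
Rohlin's theorem gives $\cc\equiv 8\chi\pmod{16}$ for spin manifolds. A lattice point which satisfies this congruence and has $\chi>0$ and $\cc\geq0$ is called {\em allowed}. There are two basic questions.

\medskip
\noindent{\bf Existence Problem.} {\em Which allowed points come from simply connected spin symplectic $4$-manifolds?}

\medskip
\noindent{\bf Uniqueness Problem.} {\em How many such manifolds lie over one point?}

\medskip
We say that a point is {\em realized infinitely often} if it is $(\chi,c_1^2)$ of infinitely many homeomorphic, pairwise non-diffeomorphic, closed simply connected spin symplectic $4$-manifolds, none of which admits a complex structure. This is what is meant in \cite{p} by a non-complex manifold with infinitely many distinct symplectic structures.

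B. D. Park and Z. Szab\'o solved the existence problem in negative signature (\cite{ps}). J. Park proved that every allowed point below a certain line of slope $>8.76$ is realized infinitely often (\cite{p}). His proof takes the positive signature from the surfaces of U. Persson, C. Peters and G. Xiao (\cite{ppx}). It also uses Horikawa surfaces, Brieskorn manifolds and two product formulas for Seiberg--Witten invariants. A. Akhmedov, B. D. Park and G. Urz\'ua later reached slopes arbitrarily close to $9$ (\cite{apu}; we follow the account in \cite{fhp}). Their method is to sum a spin complex surface, along a curve of positive square, with a knot-surgered elliptic surface. The remaining points are supplied by a separate theorem on the whole wedge $0\leq\cc\leq8\chi$ (\cite[Theorem 9]{ap}). S. Fushida-Hardy, R. Harris and B. D. Park (\cite{fhp}) recently applied this method to the surfaces of X. Roulleau and G. Urz\'ua (\cite{ru}), which are resolutions of singular cyclic covers.

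Our proof uses none of these results. We place F. Hirzebruch's arrangement of elliptic curves (\cite{h}) on a Kummer surface, away from the sixteen nodal curves. After one round of blowing up it is a smooth curve. A cyclic cover branched along it is therefore smooth, and two linear equivalences show that the cover is spin. Since the cover fibers over the sphere, an ordinary fiber sum kills its fundamental group. The same step, applied to a product of two genus $2$ surfaces, gives a manifold with $\cc=8$, and the lattice points are then filled in by division with remainder. Finally, a single number, the Mahler measure of the Seiberg--Witten invariant, both distinguishes our manifolds and shows that they are not complex. Apart from textbook facts, we quote only R. Gompf's sum along surfaces of square zero, his perturbation lemma, C. Taubes' non-vanishing theorem and the knot surgery theorem. All four are used in the earlier proofs as well.

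\begin{theorem}
\label{main}
For every $\alpha<9$, and in particular for $\alpha=8.76$, there is a line $\cc=f(\chi)$ of slope $>\alpha$ such that every allowed point with $\cc\leq f(\chi)$ is realized infinitely often. This includes all but finitely many allowed points with $0\leq\cc\leq\alpha\chi$.
\end{theorem}

\noindent{\em Remark.} Several of the ideas are borrowed. Hirzebruch showed that covers branched along his arrangement have $\cc/\chi\to9$. Roulleau and Urz\'ua moved the arrangement to a simply connected quotient, by an automorphism of order $3$, and used the branching weights $1,1,-1,-1$ that we use. Killing the fundamental group of a surface near $\cc=9\chi$ by a comparatively small symplectic sum goes back to A. Stipsicz (\cite{st}). M. Niepel did this for Hirzebruch's surfaces (\cite{n}), and \cite{apu}, the work closest to ours, treats the spin case. The use of Lagrangian tori in products and in necks comes from \cite{g} and \cite{gm}. The plan of summing many copies of one manifold along tori and then applying knot surgery is J. Park's.

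\medskip
A few more lines give a sharper statement.

\begin{corollary}
\label{finale}
There is a constant $\kappa$ such that every allowed point with $\cc\leq9\chi-\kappa\chi^{3/5}$ is realized infinitely often.
\end{corollary}

The corresponding error term is $O(\chi^{6/7})$ in \cite{apu}. In \cite{fhp} it is $O(\chi^{4/5}\log^2\chi)$, assuming Cram\'er's conjecture on prime gaps.

Section~\ref{sec-2} constructs one manifold over each point. Section~\ref{sec-3} turns it into infinitely many non-complex ones.

\section{Construction of spin symplectic $4$-manifolds}
\label{sec-2}

We write $E(k)$ for a simply connected relatively minimal elliptic surface with a section and with $(\chi,\cc)=(k,0)$. It is spin when $k$ is even (\cite[Chapter 3]{gs}). Symplectic manifolds and embedded surfaces are closed and connected.

The fundamental group of the complement of disjoint surfaces in a simply connected $4$-manifold is normally generated by their meridians. The complement is therefore simply connected if each surface has a {\em dual sphere}, that is, a possibly singular sphere which meets it once, transversely, and misses the other surfaces.

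\medskip
\noindent{\bf Definition.} Let $M$ and $N$ each contain a surface $F$ of genus $g$ and square $0$. The {\bf fiber sum} $M\sharp_F N$ is obtained by removing a tubular neighborhood of $F$ from each and joining the boundaries by a {\em neck} $F\times S^1\times[-1,1]$.

\medskip
The signatures add, and $e(M\sharp_FN)=e(M)+e(N)+4(g-1)$. Hence
\begin{equation}
\label{eq-sum}
(\chi,\cc)(M\sharp_FN)=(\chi,\cc)(M)+(\chi,\cc)(N)+(g-1,\,8(g-1)).
\end{equation}

\begin{lemma}[{\cite[\S1]{g}}]
\label{lem-gompf}
{\rm (a)} Suppose that $M$ and $N$ are spin and symplectic and that $F$ is symplectic in both. After rescaling the form on $N$, the gluing can be chosen so that $M\sharp_FN$ is spin and symplectic. Its form agrees with the given ones away from $F$, and on the neck it is a product of area forms on $F$ and $S^1\times[-1,1]$.

{\rm (b)} Disjoint Lagrangian tori with linearly independent real homology classes become symplectic after an arbitrarily small perturbation of the symplectic form.
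\end{lemma}

In the next lemma the manifolds need not be compact.

\begin{lemma}
\label{lem-sc}
Let $F_1,\dots,F_k\subset M$ be disjoint surfaces of square $0$ whose fundamental groups normally generate $\pi_1(M)$. Sum $M$ along each $F_i$ with a manifold $N_i$ for which $N_i\setminus F_i$ is simply connected. Then the result is simply connected.
\end{lemma}

\begin{proof}
By Van Kampen's theorem, its group is the quotient of $\pi_1(M\setminus\bigcup F_i)$ by the normal closure of the groups $\pi_1(F_i\times S^1)$. Killing the circle factors gives $\pi_1(M)$, and killing the groups $\pi_1(F_i)$ then leaves nothing.
\end{proof}

\noindent{\bf Definition.} A {\bf block} is a spin symplectic $4$-manifold $X$ with a symplectic torus $R$ of square $0$ such that $X\setminus R$ is simply connected.

\medskip
All our blocks come from one lemma.

\begin{lemma}
\label{lem-block}
Let $M$ be a spin symplectic $4$-manifold. Let $F_1,\dots,F_k$, with $k\geq1$, be disjoint symplectic surfaces of square $0$ and of odd genera $g_i$, whose fundamental groups normally generate $\pi_1(M)$. Then there is a block $X$ with
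\[ (\chi,\cc)(X)=(\chi,\cc)(M)+\sum_{i}\bigl(4g_i,\,16(g_i-1)\bigr). \]
\end{lemma}

\begin{proof}
Let $g$ be odd. The spin surface $E(g+1)$ is the minimal resolution of the double cover of $\CP\times\CP$ branched along $2g+2$ horizontal and $4$ vertical lines (\cite[\S\S3.2, 7.3]{gs}). A general vertical line lifts to a curve $F$ of genus $g$ and square $0$. A horizontal branch line lifts to a dual sphere, so $E(g+1)\setminus F$ is simply connected.

Form the simply connected spin symplectic manifold $V_g=E(g+1)\sharp_FE(g+1)$. Choose circles $a,b\subset F$ which cross once, a point $x\in F\setminus a$, and distinct points $\theta,\theta'\in S^1$. The neck contains the disjoint surfaces
\[ F'=F\times\{\theta'\}\times\{\tfrac12\},\qquad R=a\times S^1\times\{0\}. \]
Both have square $0$; the first is symplectic and the second is Lagrangian. The annuli
\[ \{x\}\times S^1\times[-1,1],\qquad b\times\{\theta\}\times[-1,1] \]
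can be closed up by disks in the two simply connected pieces outside the neck. This gives dual spheres for $F'$ and $R$ respectively. Thus $V_g\setminus(F'\cup R)$ is simply connected and $[R]\neq0$ in real homology. By Lemma~\ref{lem-gompf}(b) we may make $R$ symplectic while $F'$ remains so.

Let $X$ be the sum of $M$ with the manifolds $V_{g_i}$ along $F_i=F'$, and keep the torus $R$ of $V_{g_1}$. Lemma~\ref{lem-sc}, with $N_1=V_{g_1}\setminus R$, shows that $X\setminus R$ is simply connected. By (\ref{eq-sum}) we have $(\chi,\cc)(V_g)=(3g+1,8(g-1))$, and the formula follows.
\end{proof}

\noindent{\em Example 1.} Let $\Sigma$ be a surface of genus $2$ with standard curves $a_1,b_1,a_2,b_2$. The product $\Sigma\times\Sigma$ is spin and has $(\chi,\cc)=(1,8)$. The Lagrangian tori
\[ a_1\times a_1,\qquad b_1\times a_2,\qquad a_2\times b_1,\qquad b_2\times b_2 \]
are disjoint and homologically independent, and their fundamental groups normally generate $\pi_1(\Sigma\times\Sigma)$. Lemmas~\ref{lem-gompf}(b) and~\ref{lem-block} give a block $P$ with $(\chi,\cc)=(17,8)$.

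\medskip
\noindent{\em Example 2.} Let $\zeta=e^{\pi i/3}$, $\Gamma={\mathbf C}/\ZZ[\zeta]$ and $A=\Gamma\times\Gamma$. Define homomorphisms $A\to\Gamma$ by
\[ \lambda_1=z,\qquad\lambda_2=w,\qquad\lambda_3=z-w,\qquad\lambda_4=z-\zeta w. \]
Since $\zeta$ and $1-\zeta$ are units, $(\lambda_i,\lambda_j):A\to\Gamma\times\Gamma$ is an isomorphism whenever $i\neq j$. Each $\lambda_i$ vanishes at $3$ of the $15$ points of order two. So there is a point $\tau$ of order two with $\lambda_i(\tau)\neq0$ for all $i$. Fix a positive multiple $n$ of $4$, and put
\[ B_i=\{x\in A \mid \lambda_i(nx)=\lambda_i(\tau)\}. \]
This is a union of $n^2$ fibers of $\lambda_i$. Any two of the $B_i$ meet transversely, and always in the same set, namely the $n^4$ solutions of $nx=\tau$. Each $B_i$ is invariant under $x\mapsto-x$ and contains no fixed point of this involution.

Let $S$ be the Kummer surface, the minimal resolution of $A/\pm1$. It has $K_S=0$ and $e(S)=24$. Each $\lambda_i$ induces an elliptic fibration $\phi_i:S\to\Gamma/\pm1=\CP$, with a section coming from $\ker\lambda_j$ for $j\neq i$. The image of $B_i$ consists of $n^2/2$ smooth fibers of $\phi_i$. The four images meet only in $\nu=n^4/2$ ordinary quadruple points.

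Blow up these points to get $\hat S$. Let $G=K_{\hat S}$ be the sum of the exceptional curves, $D_i$ the proper transform of the image of $B_i$, and $\Phi_i$ a general fiber of $\phi_i$ in $\hat S$. Then $D=D_1+\dots+D_4$ is a disjoint union of smooth elliptic curves, and
\begin{equation}
\label{eq-D}
D_i+G\sim\tfrac{n^2}{2}\Phi_i,\qquad G^2=-\nu,\qquad G\cdot D=4\nu,\qquad D^2=-4\nu,
\end{equation}
where $\sim$ denotes linear equivalence. Put $\Phi=\Phi_1+\Phi_2-\Phi_3-\Phi_4$. By (\ref{eq-D}) there is a rational function $h$ on $\hat S$ with divisor
\[ D_1+D_2-D_3-D_4-\tfrac{n^2}{2}\Phi. \]
Let $p:Y_n\to\hat S$ be the normalization of $\hat S$ in the field obtained by adjoining $h^{1/n}$. Locally, up to $n$-th powers, $h$ is a unit away from $D$, and $h^{\pm1}$ is an equation of $D$ near $D$. Hence $Y_n$ is a smooth connected projective surface, and $p$ has degree $n$, is totally ramified over $D$ and is unramified elsewhere.

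\begin{proposition}
\label{pro-Y}
The surface $Y_n$ is spin and has
\[ \chi(Y_n)=\tfrac16(n^5-n^3)+2n,\qquad\cc(Y_n)=\tfrac32n^5-2n^3. \]
A general fiber $F$ of $\psi=\phi_1\circ p:Y_n\to\CP$ is connected, of odd genus $g=1+\frac32n^2(n-1)$, and $\pi_1(F)$ normally generates $\pi_1(Y_n)$.
\end{proposition}

\begin{proof}
Write $p^*D_i=n\tilde D_i$, so that $K_{Y_n}=p^*G+(n-1)\sum\tilde D_i$. From (\ref{eq-D}) and from the divisor of $h^{1/n}$ we get
\[ p^*G\sim\tfrac{n^2}{2}\,p^*\Phi_1-n\tilde D_1,\qquad
\tilde D_1+\tilde D_2-\tilde D_3-\tilde D_4\sim\tfrac n2\,p^*\Phi. \]
Both right-hand sides are divisible by $2$. Hence so is the class $K_{Y_n}$, and $Y_n$ is spin.

Since $e(D)=0$, we have $e(Y_n)=n(24+\nu)$. By (\ref{eq-D}),
\[ \cc(Y_n)=n\bigl(G+(1-\tfrac1n)D\bigr)^2=n\nu\bigl(3-\tfrac4{n^2}\bigr). \]
Together with $12\chi=\cc+e$, this gives the invariants. The curve $F$ is an $n$-fold cover of the torus $\Phi_1$, totally ramified over the $3n^2$ points of $\Phi_1\cap D$. So it is connected and $2g-2=3n^2(n-1)$.

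Next, every fiber of $\psi$ contains a point where $\psi$ is a submersion. To see this, it is enough to find in each fiber of $\phi_1:\hat S\to\CP$ a component of multiplicity one which is not contained in $D$. If the fiber contains a component of $D_1$, take one of its exceptional curves. Otherwise take the component met by the section.

Let $U\subset\CP$ be the set of regular values of $\psi$. Then $\psi^{-1}(U)$ is an $F$-bundle over $U$, and its fundamental group maps onto $\pi_1(Y_n)$. So the quotient of $\pi_1(Y_n)$ by the normal closure of $\pi_1(F)$ is a quotient of $\pi_1(U)$. The group $\pi_1(U)$ is generated by loops around the critical values. Each of them dies in the quotient, because $\psi$ has a section over a small disk about each critical value.
\end{proof}

Lemma~\ref{lem-block}, applied to $F\subset Y_n$, now gives blocks $X_n$ whose invariants $(\chi_n,\cc_n)$ satisfy
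\begin{equation}
\label{eq-X}
\chi_n=\tfrac16n^5+O(n^3),\qquad\cc_n=\tfrac32n^5+O(n^3).
\end{equation}
In particular $\cc_n/\chi_n\to9$.

It remains to assemble the blocks. Call an allowed point $(\chi,\cc)$ {\em reachable} if there is a finite, possibly empty, list of blocks $Z_i$ with $\sum\cc(Z_i)=\cc$ and $\sum\chi(Z_i)<\chi$.

\begin{proposition}
\label{pro-W}
Every reachable point is $(\chi,c_1^2)$ of a simply connected spin symplectic $4$-manifold $W$ with $b_2^{\pm}>1$. Moreover, $W$ contains a cusp neighborhood with a symplectic regular fiber $T$ such that $W\setminus T$ is simply connected and contains an embedded sphere of square $-2$.
\end{proposition}

\begin{proof}
The number $k=\chi-\sum\chi(Z_i)$ is positive, and it is even by Rohlin's congruence. Take for $E(k)$ the elliptic surface with Weierstrass equation $y^2=x^3+t^2(t^{6k-2}-1)$. It has cusp fibers, and its fiber over $t=0$ consists of three $(-2)$-spheres. Let $T$ be a regular fiber in a small neighborhood of a cusp fiber. The section is a dual sphere, so $E(k)\setminus T$ is simply connected.

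Sum the blocks $Z_i$, along their tori, with distinct regular fibers outside this neighborhood. The result $W$ is spin and symplectic, and it has invariants $(\chi,\cc)$ by (\ref{eq-sum}). Lemma~\ref{lem-sc}, with $M=E(k)\setminus T$, shows that $W\setminus T$ is simply connected, and hence so is $W$. Blocks are simply connected, so they have $\chi>0$, and thus $b_2^+(W)=2\chi-1\geq2k-1\geq3$. Two of the $(-2)$-spheres span a negative definite plane, so $b_2^-(W)\geq2$.
\end{proof}

\begin{theorem}
\label{main-1}
Let $n$ be a positive multiple of $4$. An allowed point is reachable if
\[ \cc\leq f_n(\chi):=\frac{\cc_n}{\chi_n}\Bigl(\chi-\frac{17}{8}\cc_n\Bigr). \]
\end{theorem}

\begin{proof}
Both $\cc$ and $\cc_n$ are multiples of $8$, so $\cc=q\cc_n+8r$ for integers $q\geq0$ and $0\leq r<\cc_n/8$. Take $q$ copies of $X_n$ and $r$ copies of $P$. Then
\[ q\chi_n+17r<\frac{\chi_n}{\cc_n}\,\cc+\frac{17}{8}\cc_n\leq\chi. \qedhere \]
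\end{proof}

\noindent{\em Remark.} For the slope $8.76$ one may take $n=28$. Then $(\chi_n,\cc_n)=(2991804,\,26279680)$, and $\cc_n/\chi_n>8.78$.

\section{Proof of Theorem~\ref{main}}
\label{sec-3}

Given $\alpha<9$, choose $n$ with $\cc_n/\chi_n>\alpha$ and put $f=f_n$. Then $f(\chi)\geq\alpha\chi$ for large $\chi$, so only finitely many allowed points with $\cc\leq\alpha\chi$ lie above the line. By Theorem~\ref{main-1}, it remains to show that {\em every reachable point is realized infinitely often}.

For a simply connected $4$-manifold $X$ with $b_2^+>1$, we regard the Seiberg--Witten invariant $SW_X$ as an element of the group ring $\ZZ[H^2(X;\ZZ)]$, defined up to sign. It is non-zero when $X$ is symplectic (\cite{t}). We use the knot surgery theorem of R. Fintushel and R. Stern.

\begin{theorem}[\cite{fs2}]
\label{thm-fs}
Let $X$ be a simply connected symplectic $4$-manifold with $b_2^+>1$. Let $T$ be a symplectic regular fiber of a cusp neighborhood, with $\pi_1(X\setminus T)=1$. For each fibered knot $K$, knot surgery in a small neighborhood of $T$ gives a symplectic manifold $X_K$ homeomorphic to $X$, with
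\[ SW_{X_K}=SW_X\cdot\Delta_K(e^{2[T]}), \]
where $\Delta_K$ is the symmetrized Alexander polynomial.
\end{theorem}

Let $W$ and $T$ be as in Proposition~\ref{pro-W}. For $j\geq1$, let $W_j$ be the result of knot surgery with the connected sum of $j$ figure-eight knots. This knot is fibered and has Alexander polynomial $(3-t-t^{-1})^j$. So each $W_j$ is symplectic and homeomorphic to $W$; in particular it is simply connected and spin.

Let $H$ be a free abelian group of finite rank. The logarithmic Mahler measure of a non-zero element $Q=\sum a_ue^u$ of $\ZZ[H]$ is the convergent integral
\[ \mu(Q)=\int_{\mathrm{Hom}(H,S^1)}\log\Bigl|\sum a_u\rho(u)\Bigr|\,d\rho, \]
where $d\rho$ is the Haar probability measure. It is unchanged by automorphisms of $H$ and by a change of sign, and $\mu(QQ')=\mu(Q)+\mu(Q')$. For $u\neq0$ the value $\rho(u)$ is uniformly distributed on the circle, so
\begin{equation}
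\label{eq-mu}
\mu(e^u\pm e^{-u})=0,\qquad
\mu(3-e^u-e^{-u})=\frac1{2\pi}\int_0^{2\pi}\log(3-2\cos\theta)\,d\theta=:\delta>0.
\end{equation}
Since $T$ is symplectic, $[T]\neq0$. Theorem~\ref{thm-fs} therefore gives
\begin{equation}
\label{eq-key}
\mu(SW_{W_j})=\mu(SW_W)+j\delta.
\end{equation}

With the opposite orientation, $W_j$ has $b_2^+>1$ and contains a sphere of square $+2$. Its Seiberg--Witten invariant then vanishes by the adjunction inequality (\cite[\S2.4]{gs}). Consequently {\em every diffeomorphism from $W_j$ to a symplectic manifold preserves orientation}.

\medskip
\noindent{\bf Claim 1.} {\em The manifolds $W_j$ are pairwise non-diffeomorphic.}

\medskip
\noindent{\em Proof of Claim 1.} A diffeomorphism between two of them preserves orientation, and hence preserves $\mu(SW)$. By (\ref{eq-key}) these numbers are distinct. \hfill$\Box$

\medskip
\noindent{\bf Claim 2.} {\em At most one of the $W_j$ admits a complex structure.}

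\medskip
\noindent{\em Proof of Claim 2.} Let $Z$ be a complex surface diffeomorphic to $W_j$. It is K\"ahler because $b_1=0$, so the orientations agree. It is minimal because it is spin, and it has $b_2^+>1$. By the classification of surfaces (\cite{bhpv}, \cite[\S3.4]{gs}), $Z$ is either of general type or diffeomorphic to an elliptic surface $E(k)_{a,b}$, with $k\geq2$ and coprime multiplicities $a,b\geq1$. Up to sign, $SW_Z$ is accordingly
\[ e^{K_Z}\pm e^{-K_Z}\qquad\text{or}\qquad
\frac{(e^{abu}-e^{-abu})^k}{(e^{au}-e^{-au})(e^{bu}-e^{-bu})}, \]
where $K_Z\neq0$ in the first case and $abu\neq0$ is the fiber class in the second (\cite{w}, \cite{fs1}). In both cases $\mu(SW_Z)=0$ by (\ref{eq-mu}). By (\ref{eq-key}) this happens for at most one $j$. \hfill$\Box$

\medskip
After discarding at most one $W_j$, we have the required infinite family. This proves Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{finale}]
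Call $9\chi(Z)-\cc(Z)$ the {\em defect} of a block $Z$. By (\ref{eq-X}), the defect of $X_n$ is $O(\cc_n^{3/5})$, and $\cc_{n+4}-\cc_n=O(\cc_n^{4/5})$.

Given an allowed point $(\chi,\cc)$, subtract from $\cc$ the largest $\cc_n$ not exceeding it, if there is one. The remainder is $O(\cc^{4/5})$. After three such steps the remainder is a multiple of $8$ of size $O(\cc^{64/125})$, and we make it up with copies of $P$. Since $64/125<3/5$, we obtain blocks $Z_i$ with $\sum\cc(Z_i)=\cc$ and total defect at most $\kappa_0\cc^{3/5}$, for an absolute constant $\kappa_0>0$. Fix $\kappa>9^{3/5}\kappa_0$. If $\cc\leq9\chi-\kappa\chi^{3/5}$, then
\[ 9\sum\chi(Z_i)\leq\cc+\kappa_0(9\chi)^{3/5}<9\chi. \]
So the point is reachable, and hence realized infinitely often.
\end{proof}

\noindent{\em Remarks.}
1. Applying Theorem~\ref{main} to the points $(m+1,8m+8)$ recovers J. Park's corollary that $(2m+1)(S^2\times S^2)$ has infinitely many smooth structures for all large $m$. Far smaller examples are now known by other methods; see \cite{b}.

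2. Claim 1 is a case of a theorem of N. Sunukjian (\cite{su}), that knots with different Alexander polynomials give different knot surgeries. We use $\mu$ because it also proves Claim 2, with no separate argument on the line $\cc=0$ and no information about $SW_W$ except that it is non-zero.

\end{document}
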